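# Sharp Layer Size Thresholds for Broadcasting on Random Directed Acyclic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the broadcasting model of Makur, Mossel, and Polyanskiy. A random bit is placed at the root of a random directed acyclic graph (DAG) with $L_k$ vertices in layer $k$. Every other vertex takes the majority of $d\ge3$ random parents, which it reads through binary symmetric channels with crossover probability $\delta$. It is known that layers of logarithmic size preserve the bit below a critical noise level $\delta_{\mathsf{maj}}$, and that sub-exponential layers lose it above this level.

In this paper, we determine how fast the layers must grow at every noise level. For $\delta<\delta_{\mathsf{maj}}$, the threshold is $L_k\sim\log(k)/V$, where $V$ is a large deviation constant. For $\delta=\delta_{\mathsf{maj}}$, it is $L_k\sim8\beta k^2\log\log(k)$ with an explicit $\beta=\beta(d)$. For $\delta>\delta_{\mathsf{maj}}$, reconstruction is possible if and only if $\sum_k\lambda^{-2k}/L_k<\infty$, where $\lambda=(1-2\delta)/(1-2\delta_{\mathsf{maj}})$.

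All converses hold against a decoder that knows the graph and sees an entire layer. In fact, for every noise level and every sequence of layer sizes, we prove that such a decoder succeeds only if a plain majority vote does.

## I. Introduction

In broadcasting on trees, a bit travels from the root through independent binary symmetric channels (BSCs) with crossover probability $\delta$, and one tries to recover it from a deep layer. The growth needed for recovery is known exactly [2], [3]. A spherically symmetric tree with layer sizes $L_k$ admits reconstruction if and only if $\sum_k(1-2\delta)^{-2k}/L_k<\infty$.

Makur, Mossel, and Polyanskiy [1] replaced the tree by a random DAG whose vertices correct errors by taking majorities. Their main result [1, Theorem 1] identifies a critical noise level $\delta_{\mathsf{maj}}$ with two properties:

1. If $\delta<\delta_{\mathsf{maj}}$, reconstruction is possible when $L_k\ge C\log(k)$ for a large constant $C$.
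2. If $\delta>\delta_{\mathsf{maj}}$, it is impossible when $L_k=o(\lambda^{-k})$, where $\lambda=(1-2\delta)/(1-2\delta_{\mathsf{maj}})$.

We strengthen this theorem in two ways. Firstly, we find the optimal constant in the first statement, replace $\lambda^{-k}$ in the second by an exact criterion at the scale $\lambda^{-2k}$, and find the sharp threshold in the missing case $\delta=\delta_{\mathsf{maj}}$. Secondly, we show, with no assumption on $L_k$, that knowledge of the graph never affects whether reconstruction is possible.

### A. Motivation

A broadcasting DAG is a noisy circuit that stores one bit, and $L_k$ is the amount of hardware in use at time $k$. The level $\delta_{\mathsf{maj}}$ is familiar from reliable computation by formulae [4]–[6]. Our results give the cost of storage by randomly wired majority gates on both sides of this level and at the level itself.

### B. Outline

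Subsection I-C defines the model. Section II states the results and relates them to earlier work. Section III collects some tools. Sections IV, V, and VI treat noise above, below, and at the critical level, respectively. Section VII lists open problems, and the appendices contain the proofs of auxiliary lemmas.

### C. Random DAG Model

Fix $d\ge3$, $\delta\in(0,\frac12)$, and positive integers $L_k$ with $L_0=1$. We write bits as signs, so layer $k$ carries a vector $X_k\in\{\pm1\}^{L_k}$. The root $X_0$ is uniform. Each vertex of layer $k\ge1$ draws $d$ parents from layer $k-1$, uniformly and with replacement. Let $G_k$ denote these choices, and let $G=(G_1,G_2,\dots)$. Each edge independently flips its input with probability $\delta$. A vertex outputs the majority of what it receives, and breaks ties with a fair coin.

The *magnetization* $M_k$ is the average of the coordinates of $X_k$. The majority decoder $\hat S_k$ equals $1$ if $M_k\ge0$, and $-1$ otherwise. We say that reconstruction is *possible* if
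$$\limsup_{k\to\infty}\mathbb P(\hat S_k\ne X_0)<\tfrac12,\tag{1}$$
and *impossible* if
$$\lim_{k\to\infty}\big\|P^+_{X_k|G}-P^-_{X_k|G}\big\|_{\mathsf{TV}}=0\quad G\text{-a.s.},\tag{2}$$
where $P^\pm_{X_k|G}$ is the law of $X_k$ given $G$ and $X_0=\pm1$. The total variation (TV) distance in (2) is non-increasing in $k$. Hence, (2) follows once its expectation tends to zero along a subsequence.

Set
$$\theta=1-2\delta,\qquad n=\Big\lfloor\frac{d-1}2\Big\rfloor,\qquad\theta_c=\int_0^1(1-s^2)^n\,ds,\qquad\lambda=\frac\theta{\theta_c}.$$
Then $\delta_{\mathsf{maj}}=(1-\theta_c)/2$, and $\lambda$ is the constant $D(\delta,d)$ of [1]. Given the earlier layers, and averaging over $G_k$, the coordinates of $X_k$ are i.i.d. with mean $g(M_{k-1})$, where [1, Section III]
$$g(m)=\lambda\int_0^m(1-\theta^2s^2)^n\,ds.\tag{3}$$
Thus, $(M_k)$ is a Markov chain. We allow it to start at any time from any point of $[-1,1]$. We write $g^{(k)}$ for the $k$th iterate of $g$. Logarithms are natural, and the constant $C$ may change from line to line.

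## II. Main Results and Discussion

### A. Results on Random DAG Models

Condition (1) concerns one simple decoder, whereas (2) rules out all decoders. Our first result says that nothing lies in between.

**Theorem 1 (Optimality of Majority Decoding).** *For every $d\ge3$, every $\delta\in(0,\frac12)$, and every sequence $(L_k)$, either (1) or (2) holds.*

The second result needs two constants. Let $D(m\|u)$ be the Kullback-Leibler divergence between the laws of signs with means $m$ and $u$. When $\lambda>1$, let $\hat m$ be the positive fixed point of $g$, and define
$$V=\inf\Big\{\sum_{j=1}^ND\big(m_j\,\big\|\,g(m_{j-1})\big):\ N\ge1,\ m_j\in[-1,1],\ m_0=\hat m,\ m_N=0\Big\}.\tag{4}$$
We will see that $0<V<\infty$. Furthermore, let $\beta=n\theta_c^2/3$.

**Theorem 2 (Sharp Layer Sizes).** *Let $d\ge3$.*

1. *If $\delta<\delta_{\mathsf{maj}}$, then reconstruction is possible when $\liminf_k L_k/\log(k)>1/V$, and impossible when $\limsup_kL_k/\log(k)<1/V$.*
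2. *If $\delta=\delta_{\mathsf{maj}}$, then reconstruction is possible when $\liminf_kL_k/(k^2\log\log(k))>8\beta$, and impossible when $\limsup_kL_k/(k^2\log\log(k))<8\beta$.*
3. *If $\delta>\delta_{\mathsf{maj}}$, then reconstruction is possible when $\sum_k\lambda^{-2k}/L_k<\infty$, and impossible otherwise.*

No monotonicity or regularity of $(L_k)$ is assumed. For example, take $d=3$. At $\delta=\frac16$, the threshold is $\frac{32}{27}k^2\log\log(k)$. For $\delta>\frac16$ and $L_k=\lceil b^k\rceil$, reconstruction is possible exactly when $\frac94(1-2\delta)^2b>1$.

### B. Further Discussion

Below the critical level, [1, Theorem 1 and Proposition 3] show that $\log(k)$ is the right order, with constants that do not match. At the critical level, [1, Proposition 1] treats decoders that see a single vertex. Above it, the earlier converses require either $L_k=o(\lambda^{-k})$ [1] or $L_k=o((d\theta^2)^{-k})$ [7], [8]. Since $\lambda^2<\min\{\lambda,d\theta^2\}$ in this regime, part 3 improves both by an exponential factor. It is the tree criterion of [3] with $\theta$ replaced by $\lambda$. Majority decoding on a different random DAG is studied in [9], and noisy majority dynamics in a population of fixed size is studied in [10].

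The main difficulty is that a decoder that knows $G$ can use much more than $M_k$. We address this with two tools.

The first is a factorization of the noisy majority gate (Lemma 3). It implies that $N$ random gates reveal essentially no more than $\lambda^2N$ random vertices of the preceding layer. The resulting argument follows the information percolation method of Evans and Schulman [7] and Polyanskiy and Wu [8], which gives $d\theta^2$ in place of $\lambda^2$. It uses the $\chi^2$ form of the less noisy order, cf. [11].

The second tool (Lemma 5) transfers mixing of the magnetization to the full layer given the graph. It rests on the tensorization of strong data processing inequalities, an idea that goes back to Ahlswede and Gács [12].

We also use the monotone coupling of [1] and a coalescent estimate in the style of Kingman [13]. The constant $V$ is a Freidlin-Wentzell quasipotential [14], and it plays a role like that of the critical depth in simulated annealing [15].

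## III. Analysis of the Magnetization Chain

A majority of $2n+2$ inputs with fair tie breaking has the same law as the majority of the $2n+1$ inputs left after deleting a random one. The function $g$ is the same for both indegrees, and revealing the deleted edges can only help a decoder. So, *we assume from now on that $d=2n+1$.*

Call a function on $[-1,1]$ *S-shaped* if it is odd, non-decreasing, and concave on $[0,1]$. Examples are $g$, the identity, and $\operatorname{sgn}$ (with $\operatorname{sgn}(0)=0$). The next two lemmas are proved in Appendix A.

**Lemma 1 (Monotonicity in the Layer Sizes).** *If $f$ is S-shaped, then so is $m\mapsto\mathbb E[f(M_k)\mid M_i=m]$. For $m\ge0$, this expectation does not decrease under either of the following changes:*

1. *Some $L_j$ is increased, possibly to $\infty$, which means that $M_j=g(M_{j-1})$.*
2. *At some step, $g$ is replaced by an S-shaped self-map of $[-1,1]$ that is at least $g$ on $[0,1]$.*

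Define $\tau_{i,k}=\mathbb E[\operatorname{sgn}(M_k)\mid M_i=1]$ for $i\le k$.

**Lemma 2 (Contraction Coefficients).** *The number $\tau_{i,k}$ is the largest TV distance between the laws of $M_k$ given two values of $M_i$. In particular, $\tau_{i,k}\le\tau_{i,j}\tau_{j,k}$ for $i\le j\le k$, and $\tau_{i,\infty}=\lim_k\tau_{i,k}$ exists. Reconstruction is possible if and only if $\tau_{i,\infty}>0$ for some $i$.*

Thus, (1) holds whenever the chain, started somewhere, satisfies $\limsup_k\mathbb P(M_k>0)>\frac12$. Moreover, (1) is preserved when we increase the layer sizes or change finitely many of them.

We next recall the coupling from [1]. Let each edge copy its input with probability $\theta$, and emit a fresh fair sign otherwise. Run two copies $X^+$ and $X^-$ on the same graph with the same edge randomness, starting from the all-plus and all-minus states in layer $i$. We call this the *pair started at $i$*. It satisfies $X_k^+\ge X_k^-$ coordinatewise.

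Let $\Delta_k=(M_k^+-M_k^-)/2$ be the fraction of disagreements. Given the past,
$$L_k\Delta_k\sim\mathsf{binomial}(L_k,\gamma_k\Delta_{k-1}),\tag{5}$$
where $\gamma_k\in(0,\lambda]$ is the average of $g'$ over $[M_{k-1}^-,M_{k-1}^+]$. The pair *coalesces* if $\Delta_k=0$ for some $k$.

If the pair started at $0$ coalesces almost surely, then (2) holds. For this, it suffices that the pair started at $i$ coalesces with probability bounded below uniformly in $i$. Indeed, the pair started at $0$ is sandwiched between the two copies started at $i$, and we can make independent attempts on disjoint time intervals.

Finally, if $R$ is the number of distinct values among $s$ uniform draws from a set of size $L$, then
$$\mathbb E[R]-1=(L-1)\Big(1-\big(1-\tfrac1L\big)^{s-1}\Big)\le\Big(\frac1{s-1}+\frac1{2L}\Big)^{-1}.\tag{6}$$
Here we used $1-\frac1L\ge e^{-1/(L-1)}$ and $1-e^{-x}\le x/(1+x/2)$. The Efron-Stein inequality also gives $\operatorname{Var}(R)\le s$.

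## IV. Analysis Above the Critical Noise Level

In this section, $\lambda<1$. We prove part 3 of Theorem 2, which also gives Theorem 1 in this regime. For $b\in\{\pm1\}^d$, let $F(b)$ be the expected output of a vertex whose parents have values $b$.

**Lemma 3 (Factorization of Noisy Majority).** *There is a random vector $v\in\{0,\pm\lambda,\lambda/3\}^d$ such that*
$$\sum_{l=1}^dv_l=\lambda\quad\text{always},\qquad 1+F(b)=\mathbb E\prod_{l=1}^d(1+v_lb_l),\qquad\mathbb E\sum_{l=1}^dv_l^2=\lambda^2.$$

*Proof.* Let $t$ be uniform on $[0,1]$, and given $t$, let $J\sim\mathsf{binomial}(n,\theta_c^2t^2)$. Appendix B shows that
$$\mathbb P(J>0)\le\tfrac29,\qquad\mathbb P(J>j)\le\tfrac14\,\mathbb P(J>j-1)\quad(j\ge1).\tag{7}$$
Put $u=\lambda m$, $z=1-u^2$, and $A(z)=\frac{27}8\sum_{j\ge0}\mathbb P(J>j)z^j$. By (3),
$$g(m)=u\,\mathbb E\big[(1-\theta_c^2t^2u^2)^n\big]=u\,\mathbb E[z^J]=u-\tfrac8{27}u^3A(z).$$
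Since $(1+u/3)^3=(1+u)(4-z)/3-\frac8{27}u^3$, we obtain
$$1+g(m)=(1+u/3)^3A(z)+(1+u)B(z),\qquad B(z)=1-\frac{4-z}3A(z).$$
The polynomials $A$ and $B$ have degrees at most $n-1$ and $n$. Their coefficients are non-negative by (7), and setting $u=0$ shows that these coefficients sum to one.

As $z=(1+u)(1-u)$, we have written $1+g(m)$ as a convex combination of products $\prod_l(1+v_lm)$. Each product has at most $d$ factors and satisfies $\sum_lv_l=\lambda$. Choose a product according to its weight, pad $v$ with zeros, and permute its coordinates uniformly.

Both $1+F(b)$ and $\mathbb E\prod_l(1+v_lb_l)$ extend to symmetric multilinear polynomials. They agree when $b_1=\dots=b_d=m$, so they are equal. Lastly, $g$ has no quadratic term, so $\mathbb E\sum_{l\ne l'}v_lv_{l'}=0$. This gives the third identity. ∎

For a random sign $U$ and an observation $Y$, define
$$\mathcal Q(Y)=\mathbb E\big[\mathbb E[U|Y]^2\big]=\max_{|\psi|\le1}\mathbb E\big[2U\psi(Y)-\psi(Y)^2\big].$$
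Processing $Y$ cannot increase $\mathcal Q$. Changing the law of $(U,Y)$ by $\epsilon$ in TV distance changes $\mathcal Q$ by at most $4\epsilon$.

We consider three kinds of samples from a vector $x\in\{\pm1\}^L$ with average $m$:

- A *gate sample* consists of $d$ independent uniform labels $i_1,\dots,i_d$ and a sign with mean $F(x_{i_1},\dots,x_{i_d})$.
- A *labeled $s$-sample* consists of a uniform label $i$ and a sign with mean $sx_i$.
- An *unlabeled $s$-sample* is a sign with mean $sm$.

Given $x$, samples are independent of each other and of everything else.

**Lemma 4 (Replacing Gates by Vertices).** *There is $C=C(d,\delta)$ such that for every $L$, every joint law of $(U,Z,x)$, and every $N\ge1$,*
$$\mathcal Q(Z,\ N\text{ gate samples})\le\mathcal Q\big(Z,\ \lfloor\lambda^2N+CN^{2/3}\rfloor\text{ labeled }1\text{-samples}\big)+CN^{-1/6}+8\,\mathbb P\big(|m|>N^{-1/3}\big).$$

*Proof.* Let $\epsilon=N^{-1/3}$. Conditioning on $|m|\le\epsilon$ accounts for the last term. So, we assume that $|m|\le\epsilon$ always, and that $N$ is large.

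Suppose that we add one sample $Y$ to an observation $Z'$, and let $\phi(x)=\mathbb E[U|x,Z']$. The increase in $\mathcal Q$ is the expected conditional variance of $\mathbb E[\phi|Z',Y]$ given $Z'$. For a labeled and an unlabeled $s$-sample, this variance equals
$$\frac1L\sum_i\frac{s^2\operatorname{Cov}(\phi,x_i)^2}{1-s^2\,\mathbb E[x_i]^2}\qquad\text{and}\qquad\frac{s^2\operatorname{Cov}(\phi,m)^2}{1-s^2\,\mathbb E[m]^2},$$
respectively, where all moments are conditional on $Z'$ and $0/0=0$. Hence, neither of the following replacements decreases $\mathcal Q$:

- **(a)** Replace a labeled $s$-sample by a labeled $1$-sample that is delivered with probability $s^2$ and erased otherwise.
- **(b)** Replace an unlabeled $\lambda$-sample that is delivered with probability $(1-\epsilon^2)/9$ by an unlabeled $\lambda/3$-sample.

Let $s_1=\lambda$ and $s_2=\lambda/3$. For $a=1,2$, let $\alpha_a$ be the expected number of $l$ with $|v_l|=s_a$. Lemma 3 gives $\alpha_1+\alpha_2/9=1$.

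Let $\pi_s$ be the law on labels proportional to $1+sx_i$. Choose constants $C_1,C_2,C_3$ in this order, each large enough. A *stock* consists of $\lceil\alpha_aN/2+C_1N^{2/3}\rceil$ independent labels from each of $\pi_{s_a}$ and $\pi_{-s_a}$, for $a=1,2$. Put $N_a=\lceil\alpha_aN+C_2N^{2/3}\rceil$, and consider:

- $Y_1$: $N$ gate samples;
- $Y_2$: a stock and $N$ unlabeled $\lambda$-samples;
- $Y_3$: a stock and $N_a$ unlabeled $s_a$-samples for $a=1,2$;
- $Y_4$: $N_a$ labeled $s_a$-samples for $a=1,2$;
- $Y_5$: $\lfloor\lambda^2N+C_3N^{2/3}\rfloor$ labeled $1$-samples.

We show that $\mathcal Q(Z,Y_j)\le\mathcal Q(Z,Y_{j+1})+O(N^{-1/6})$ for each $j$. Given $x$, every count below has variance $O(N)$, so it lies within $N^{2/3}$ of its mean with probability $1-O(N^{-1/3})$.

*Case $j=1$.* By Lemma 3 and the oddness of $F$, a gate sample can be generated in two stages. First draw $v$ and the output sign $\xi$ with probability $\frac12\mathbb P(v)\prod_l(1+\xi v_lm)$. Then draw the labels $i_l\sim\pi_{\xi v_l}$ independently. Because $\sum_lv_l=\lambda$ for every $v$,
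$$\prod_l(1+\xi v_lm)=1+\xi\lambda m+O(\epsilon^2).$$
We may therefore use an unlabeled $\lambda$-sample for $\xi$, and draw $v$ independently. This costs $O(\epsilon^4)$ in Kullback-Leibler divergence per gate, and so $O(\sqrt N\epsilon^2)=O(N^{-1/6})$ in TV distance overall. The law $\pi_0$ is uniform, and we take all other labels from the stock. The demand for each of $\pi_{\pm s_a}$ has mean $\alpha_aN/2+O(\epsilon N)$, so the stock suffices with the required probability.

*Case $j=2$.* Apply (b) to $N_2$ samples. It remains to note that $N_1+\mathsf{binomial}(N_2,(1-\epsilon^2)/9)\ge N$ with the required probability.

*Case $j=3$.* Given the signs in $Y_4$, the labels are independent, and an $s_a$-sample with sign $\xi$ has label law $\pi_{\xi s_a}$. Each sign occurs $N_a/2+O(\epsilon N)$ times on average among the $s_a$-samples. Taking the first labels of each type therefore simulates $Y_3$, except when there is a shortage.

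*Case $j=4$.* Apply (a) to every sample. The number of delivered samples has mean $\lambda^2(N_1+N_2/9)=\lambda^2N+O(N^{2/3})$. ∎

*Proof of part 3 of Theorem 2.* Let $r_k=\lambda^{-2k}/L_k$ and $S_k=\sum_{j=0}^kr_j$. Since $|g(m)|\le\lambda|m|$,
$$\mathbb E[M_k^2]\le\lambda^2\,\mathbb E[M_{k-1}^2]+1/L_k.\tag{8}$$

**Achievability.** Suppose that $\sum_kr_k<\infty$. Start from $M_i=\epsilon$, and let $z_k=\lambda^{i-k}M_k$. By (8), if $i$ is large enough in terms of $\epsilon$, then $\mathbb E[z_k^2]\le\epsilon^2+\epsilon^3$ for all $k\ge i$. As $|g(m)-\lambda m|\le Cm^2$, summing a geometric series gives $\mathbb E[z_k]\ge\epsilon-C\epsilon^2$. For small $\epsilon$, Chebyshev's inequality yields $\mathbb P(z_k\le0)\le C\epsilon<\frac14$. Hence, (1) holds.

**Converse.** Suppose that $S_k\to\infty$, and take $U=X_0$. Let $\mathcal Q_k(N)$ be the value of $\mathcal Q$ when we observe $G$ and $\min\{\lfloor N\rfloor,L_k\}$ specified vertices of layer $k$. By symmetry, their choice is irrelevant. By (5), a union bound, and (8),
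$$\mathcal Q_k(N)\le N\lambda^k,\qquad\mathbb E[M_k^2]\le\lambda^{2k}S_k.\tag{9}$$

Vertices of layer $j$, together with their incoming edges, are gate samples from $X_{j-1}$. We apply Lemma 4 with $Z=(G_1,\dots,G_{j-1})$, and bound the number of distinct labels using (6) and Chebyshev's inequality. For $N\ge1$, this gives
$$\mathcal Q_j(N)\le\mathcal Q_{j-1}\bigg(\Big(\frac1{\lambda^2N}+\frac1{2L_{j-1}}\Big)^{-1}+CN^{2/3}\bigg)+CN^{-1/6}+CN^{2/3}\lambda^{2j}S_{j-1}.\tag{10}$$

There are infinitely many $K$ at which $S_K(K+1)/K$ is at least as large as at all earlier positive indices. For such $K$ and $2\le j\le K$, we have $S_K\ge S_{j-1}\,j^2/(j^2-1)$, and so
$$S_{j-1}\le j^2(S_K-S_{j-1}).\tag{11}$$
Define
$$N_j=\frac{2(j+1)}j\cdot\frac{\lambda^{-2j}}{S_K-S_{j-1}}\qquad(1\le j\le K).$$
Then $N_K\ge L_K$, and direct substitution gives
$$\Big(\frac1{\lambda^2N_j}+\frac1{2L_{j-1}}\Big)^{-1}\le(1-j^{-2})N_{j-1}.$$
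Moreover, (11) implies that $N_j\le Cj^2N_{j-1}$ and $N_j\lambda^{2j}S_{j-1}\le Cj^2$.

Suppose that $N_j\ge\lambda^{-j/2}$ and that $j$ exceeds a constant independent of $K$. Then $CN_j^{2/3}\le j^{-2}N_{j-1}$, and (10) becomes
$$\mathcal Q_j(N_j)\le\mathcal Q_{j-1}(N_{j-1})+Cj^2\lambda^{j/12}.\tag{12}$$

Now fix a large $i$, and take $K>i$ as above so large that $N_i<\lambda^{-i/2}$. Iterate (12) from $j=K$ until the first index $j\ge i$ with $N_j<\lambda^{-j/2}$, and apply (9) there. We get
$$\mathcal Q_K(L_K)\le\lambda^{i/2}+C\sum_{j>i}j^2\lambda^{j/12}.$$
The right side tends to zero as $i\to\infty$. The expected TV distance in (2) at layer $K$ is at most $\sqrt{\mathcal Q_K(L_K)}$, so (2) holds. ∎

## V. Analysis Below the Critical Noise Level

In this section, $\lambda>1$. By strict concavity, $g(m)>m$ on $(0,\hat m)$ and $g'(\hat m)<1$.

*Proof of Theorem 1 for $\lambda>1$.* Suppose that (1) fails, so that $\tau_{i,\infty}=0$ for all $i$. If $\liminf_kL_k<\infty$, then almost surely all edges into some layer emit fresh signs, and the pair coalesces. So, assume that $L_k\to\infty$.

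Fix $a\in(0,\hat m)$ with $g'(a)<1$. By Hoeffding's inequality, there is $c>0$ such that $\mathbb P(M_j<a\mid M_{j-1})\le e^{-cL_j}$ whenever $M_{j-1}\ge a$. Since (1) fails, $\sum_je^{-cL_j}=\infty$. Consider the pair started at any $i$.

*Step 1: Both copies enter $[a,1]$.* Let $\mu=\sqrt{g(a)/a}>1$, and fix a large constant $A$. Take a large $k$ such that $L_j\ge L_k$ for all $j\ge k$. By the central limit theorem, which is uniform here because $|g|\le g(1)<1$, we have $|M_k^-|\ge AL_k^{-1/2}$ with probability at least some $p=p(A)>0$.

Let $b_j=\min\{a,A\mu^jL_k^{-1/2}\}$. Since $g(b_j)\ge\mu^2b_j$, Chebyshev's inequality gives
$$\mathbb P\big(|M^-_{k+j+1}|<b_{j+1}\,\big|\,M^-_{k+j}\big)\le\frac{C}{L_kb_j^2}\qquad\text{whenever }|M^-_{k+j}|\ge b_j.$$
The sum of these bounds over all $j$ with $b_j<a$ is at most $C/A^2\le\frac12$. Hence, $\mathbb P(|M^-_{k'}|\ge a)\ge p/2$ at some deterministic time $k'\ge k$. By symmetry,
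$$\mathbb P(M^-_{k'}\ge a)\ge p/4-\tau_{i,k'}\ge p/5$$
when $k$ is large.

*Step 2: They then coalesce.* Condition on a history with $M_{k'}^-\ge a$. Let $K$ be the first $j>k'$ with $e^{-cL_j}\ge1/(8(j-k')^2)$, which exists because the series diverges. The probability that $M^-$ leaves $[a,1]$ before time $K$ is less than $\frac14$. So, by (5),
$$\mathbb P(\Delta_K\ne0)\le\tfrac14+L_K\,g'(a)^{K-k'}.$$
Here $L_K\le c^{-1}\log(8(K-k')^2)$. As $L_K\to\infty$ with $k$, so does $K-k'$. The last display is therefore at most $\frac12$ for large $k$.

Thus, the pair started at any $i$ coalesces with probability at least $p/10$, and (2) follows. ∎

*Proof of part 1 of Theorem 2.* Call the sum in (4) the *cost* of the path $(m_j)$. For any $m\in(0,\hat m)$, a path from $\hat m$ to $0$ has a step with $m_{j-1}\ge m>m_j$. Hence,
$$0<D(m\|g(m))\le V\le D(0\|\hat m)<\infty.$$
By Lemmas 1 and 2 and Theorem 1, it suffices to decide (1) when $L_k=\lceil c\log(k)\rceil$ for large $k$, with $c\ne1/V$. For each possible value $m$ of $M_j$, we have the standard bounds
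$$\frac{e^{-L_jD(m\|g(m'))}}{L_j+1}\le\mathbb P(M_j=m\mid M_{j-1}=m')\le e^{-L_jD(m\|g(m'))}.\tag{13}$$

**Converse.** Let $V<V'<1/c$. The cost is continuous, and $g^{(j)}(1)\to\hat m$. So, some path of fixed length $N$ leads from $1$ to a negative value at cost less than $V'$. Rounding this path and applying (13) gives $\tau_{i,i+N}\le1-i^{-cV'}$ for large $i$. Since $cV'<1$, submultiplicativity gives $\tau_{i,\infty}=0$ for all $i$.

**Achievability.** Let $1/c<V'<V$. Choose $0<\epsilon<a<\hat m$ with
$$D(a\|\hat m)+D(0\|g(\epsilon))<V-V'.$$
Call a path $m_0,\dots,m_N$ with $m_0\ge a$ *bad* if some $m_j\le\epsilon$, or if $m_j<a$ for all $j\ge1$. We claim that for a large fixed $N$, every bad path with $m_0=a$ costs at least $V'$.

If the path reaches $[-1,\epsilon]$, stop it at the first such point. Replace that point by $0$ if it is negative, which lowers the cost, and append $0$ otherwise. Then prepend $\hat m$. The result is admissible in (4), so the original cost is at least $V'$.

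Otherwise, the path stays in $(\epsilon,a]$, and
$$\sum_{j=1}^N\big(g(m_{j-1})-m_j\big)\ge N\min_{\epsilon\le m\le a}\big(g(m)-m\big).$$
By Pinsker's inequality, the cost grows linearly in $N$. This proves the claim.

By (13) and the monotonicity of the chain in its initial state, a bad path begins at time $i$ with probability at most $\log(i)^{O(1)}\,i^{-cV'}$. This is summable. Started from $a$ at a late time, the chain has no bad path with probability at least $\frac34$, and in that case it stays above $\epsilon$ forever. ∎

## VI. Analysis at the Critical Noise Level

We begin with an inequality that holds at every noise level. Fix $K$, and for $0\le j\le K$, define
$$W_j=(X_K,G_{j+1},\dots,G_K),\qquad T_j=I(X_j;W_j).$$
Then $T_0=I(X_0;X_K|G)$ and $T_K\le L_K$.

**Lemma 5 (Information Inequality).** *Let $\eta=1-\delta^d$. For $0\le i\le k<K$,*
$$T_i\le C\sqrt{\tau_{i,k}}\,\log(L_K+1)+\eta\,T_{k+1}.$$

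*Proof.* Given $X_{j-1}$, the pairs formed by the parent list and the value of each vertex of layer $j$ are independent. Whatever the parents are, each value has probability at least $\delta^d$. By Bayes' rule, the law of a parent list given the value is at least $\delta^d$ times its unconditional law.

So, given $X_{j-1}$, we can generate $G_j$ from $X_j$ while looking only at a random set of coordinates, which contains each coordinate independently with probability $\eta$. The coordinates of $X_j$ are independent, so conditioning on more of them can only increase each term in the chain rule. Therefore,
$$I(G_j;W_j|X_{j-1})\le\eta\,I(X_j;W_j|X_{j-1}).$$

Let $e_j=I(X_{j-1};G_j|W_j)$. Since $G_j$ is independent of $X_{j-1}$, we have $e_j\le I(G_j;W_j|X_{j-1})$. The chain rule gives
$$T_j=I(X_{j-1};W_j)+I(X_j;W_j|X_{j-1}),\qquad T_{j-1}=I(X_{j-1};W_j)+e_j.$$
It follows that $e_j\le\frac\eta{1-\eta}(T_j-T_{j-1})$.

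For $j>i$, the Markov chain $X_i\to X_{j-1}\to(G_j,W_j)$ gives $I(X_i;G_j|W_j)\le e_j$. Thus,
$$T_i=I(X_i;W_{k+1})+\sum_{j=i+1}^{k+1}I(X_i;G_j|W_j)\le I(X_i;W_{k+1})+\frac\eta{1-\eta}(T_{k+1}-T_i).$$
This rearranges to $T_i\le(1-\eta)I(X_i;W_{k+1})+\eta T_{k+1}$.

To bound the first term, generate $X_{k+1}$ by comparing independent uniform variables with $(1+g(M_k))/2$. Generate later layers using the edge randomness of Section III. Let $\Omega$ be all of this randomness, including $G_{k+2},\dots,G_K$. For fixed $\Omega$, the vector $X_K$ is a coordinatewise non-decreasing function of $M_k$, so it takes at most $L_K+1$ values. Conditioning on $X_i$ changes its law by at most $\tau_{i,k}$ in TV distance.

Two laws on $q$ points at TV distance $\tau$ have entropies that differ by at most $\tau\log(q)+2\sqrt\tau$, by Fano's inequality applied to a maximal coupling. Hence,
$$I(X_i;W_{k+1})\le I(X_i;X_K|\Omega)\le C\sqrt{\tau_{i,k}}\log(L_K+1).\qquad∎$$

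From now on, $\lambda=1$. Then $0<g'\le1$ and $g(m)=m-\beta m^3+O(m^5)$. The iterates $a_k=g^{(k)}(1)$ satisfy $a_{k+1}^{-2}-a_k^{-2}\to2\beta$, so $a_k\sim(2\beta k)^{-1/2}$.

For $i\le j\le k$ and the pair started at $i$, we have
$$\mathbb E\big[(M_k-g^{(k-j)}(M_j))^2\,\big|\,M_j\big]\le\sum_{j<l\le k}\frac1{L_l},\qquad\mathbb E[\Delta_k]\le a_{k-j}\,\tau_{i,j}.\tag{14}$$
The first bound holds because $g$ is $1$-Lipschitz. The second holds because $|\mathbb E[M_k|M_j]|\le a_{k-j}$ by Lemma 1.

We measure the noise in the $t$th dyadic window by
$$\nu_t=2^t\sum_{2^t<k\le2^{t+1}}\frac1{L_k}.$$
The next lemma is proved in Appendix C.

**Lemma 6 (Critical Estimates).**

1. *If $\sum_t\nu_t<\infty$, then reconstruction is possible.*
2. *For each $\epsilon>0$, there is $c>0$ such that $\tau_{2^{t-1},2^{t+1}}\le1-c$ for all large $t$ with $\nu_t\ge\epsilon$.*
3. *If $M_i=1$, then $\mathbb P(|M_k|\le r)\le r/a_k+\sum_{i<j\le k}1/(a_jL_j)$ for all $k\ge i$ and $r\ge0$.*
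4. *Given its history up to layer $k$, a pair never coalesces with probability at most $\Delta_k\big(1+2/\sum_{j>k}L_j^{-1}\big)$.*

*Proof of Theorem 1 for $\lambda=1$.* Suppose that (1) fails, so that $\tau_{i,\infty}=0$ for all $i$. We use Lemma 5 if noisy windows are frequent, and coalescence if they are rare.

**Case A: For some $\epsilon>0$, the set $\{t:\nu_t\ge\epsilon\}$ has positive upper density.**

There are arbitrarily large $q$ in this set such that a fixed positive fraction of the indices below $q$ also belong to it. Choose $K\in(2^q,2^{q+1}]$ with $L_K\le4^q/\epsilon$. Applying Lemma 5 repeatedly with $k=i$ gives
$$T_{2^{q-1}}\le Cq+\eta^{2^{q-1}}L_K\le Cq.$$
By part 2 of Lemma 6 and submultiplicativity, we can split $[0,2^{q-1}]$ into $\lfloor\sqrt q\rfloor$ consecutive intervals $[i,k+1]$, each with $\tau_{i,k}\le e^{-c\sqrt q}$ for a constant $c>0$. Applying Lemma 5 on each of them yields
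$$T_0\le Cq\,e^{-c\sqrt q/2}+Cq\,\eta^{\lfloor\sqrt q\rfloor}\longrightarrow0.$$
Pinsker's inequality now gives (2).

**Case B: For every $\epsilon>0$, the set $\{t:\nu_t\ge\epsilon\}$ has density zero.**

Suppose, for a contradiction, that the pair started at $0$ never coalesces with probability $p>0$. By (14), $\mathbb E[\Delta_{2^t}]\le C2^{-t/2}\tau_{0,2^{t-1}}$. Part 4 of Lemma 6 then gives, for large $t$,
$$2^{-t/2}\nu_t\le C\,\tau_{0,2^{t-1}}/p.$$
At the $h$th index with $\nu_t\ge1$, the right side is exponentially small in $h$, by part 2 of Lemma 6. At all other indices, the left side is at most $2^{-t/2}$. Hence, $\sum_t2^{-t/2}\nu_t<\infty$, and we can choose $i$ such that
$$\zeta:=\sum_{j>i}\frac1{a_jL_j}<\frac p{40}.$$
Consider the pair started at $i$. It also fails to coalesce with probability at least $p$.

Fix an integer $R$ with $10\cdot2^{-R/2}\le\zeta$. Along a set of $t$ of density one, $\nu_{t-R}+\dots+\nu_t\to0$. Take $t$ in this set, $k\in(2^t,2^{t+1}]$, and $k_0=2^{t-R}$. By part 3 of Lemma 6,
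$$\mathbb P\big(|M_{k_0}^+|\le a_{\lfloor k/100\rfloor}\big)\le2\zeta+o(1).$$
Outside this event, $|g^{(k-k_0)}(M_{k_0}^+)|\ge a_{\lceil1.01k\rceil}$. By (14), both $M_k^+-g^{(k-k_0)}(M_{k_0}^+)$ and $\Delta_k$ are $o(k^{-1/2})$ in probability. Also, $g'(m)=1-3\beta m^2+O(m^4)$ decreases in $|m|$. Consequently, uniformly over these $k$,
$$\mathbb P(\gamma_{k+1}>1-1.4/k)\le2\zeta+o(1).$$

Let $\Gamma_K=\prod_{i<k\le K}\gamma_k$. The sum of $1/k$ over all $k\in(i,K)$ with $\gamma_{k+1}>1-1.4/k$ has expectation at most $(2\zeta+o(1))\log(K)$. With probability at least $1-20\zeta-o(1)$, this sum is at most $0.1\log(K)$. Since every $\gamma_k\le1$, we then have $\Gamma_K\le CK^{-1.26}\le K^{-5/4}$ for large $K$.

By (5), $\Delta_K/\Gamma_K$ is a martingale with mean one. Part 4 of Lemma 6 therefore gives
$$p\le20\zeta+o(1)+K^{-5/4}\Big(1+\frac2{\sum_{j>K}L_j^{-1}}\Big).$$
As $20\zeta<p/2$, this forces $\sum_{j>K}1/L_j=O(K^{-5/4})$. So $\sum_t\nu_t<\infty$, and part 1 of Lemma 6 gives (1), a contradiction. ∎

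*Proof of part 2 of Theorem 2.* By Theorem 1, we only have to decide (1). Let $y_k=\sqrt k\,M_k$ and $b(y)=y/2-\beta y^3$. The positive zero of $b$ is $y_*=(2\beta)^{-1/2}$, and
$$\int_0^{y_*}b(y)\,dy=\frac1{16\beta}.$$

Suppose that $L_{k+1}=\lceil\omega k^2\rceil$ with $\omega\ge1$. Given $y_k=y$, the increment $y_{k+1}-y$ has third absolute central moment $O(k^{-3/2})$, uniformly in $y$. For bounded $y$, its mean is $b(y)/k+O(k^{-2})$ and its variance is $1/(\omega k)+O(k^{-2})$. If the first three derivatives of $f$ are bounded on $\mathbb R$ by a fixed power of $\log(k)$, Taylor's formula gives, for bounded $y$,
$$\mathbb E[f(y_{k+1})\mid y_k=y]-f(y)=\frac1k\Big(bf'+\frac{f''}{2\omega}\Big)(y)+O(k^{-7/5}).\tag{15}$$

**Achievability.** By Lemma 1, we may take $\omega=c\log\log(k)$ with $c>8\beta$. Choose $c'\in(8\beta,c)$, $\epsilon>0$, and $p$ such that $1<p<2c'\big(\frac1{16\beta}-\epsilon\big)$.

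Let $I\subset(0,\infty)$ be the interval on which $\int_0^yb>\epsilon$. Let $\Psi$ be smooth and constant outside a compact set, with $\Psi(y)=\int_0^yb-\epsilon$ on $I$ and $\Psi\le0$ elsewhere. Put $\rho_k=2c'\log\log(k)$ and $f_k=e^{-\rho_k\Psi}$. On $I$,
$$bf_k'+\frac{f_k''}{2\omega}=-\rho_kf_k\Big(\big(1-\tfrac{c'}c\big)b^2+\frac{b'}{2\omega}\Big).$$
On the neighborhood $\{2c'\Psi>p\}$ of $y_*$, this is at most $C\log(k)^{-p}$. On the rest of $I$, it is negative for large $k$, because $b^2$ is bounded away from zero there.

We have $f_{k+1}\le f_k$ on $I$, and $f_k\ge1$ outside $I$. So, by (15) and optional stopping, the chain started from $y_K=y_*$ ever leaves $I$ with probability at most
$$f_K(y_*)+C\sum_{k\ge K}\Big(\frac1{k\log(k)^p}+k^{-7/5}\Big).$$
This tends to zero as $K\to\infty$, which proves (1).

**Converse.** We show that $\tau_{K,K^2}\to0$. By Lemma 1, we may make the layers in $(K,2K]$ infinite, so that $y_{2K}=\sqrt{2K}\,a_K\le C$. For $2K\le k<K^2$, we may take $\omega=c\log\log(K)$ with a fixed $c<8\beta$.

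Choose $\epsilon>0$ and a smooth function $\bar b\ge0$, supported in some interval $[-1,R]$, such that
$$\bar b\ge b+\epsilon\ \text{ on }[0,\infty),\qquad p:=2c\int_0^\infty\bar b<1.$$
Define $f(0)=0$ and $f'(y)=\exp(-2\omega\int_0^y\bar b)$. Then $f$ is concave, and $\log(K)^{-p}\le f'\le1$ on $[0,\infty)$. For large $K$ and all $y>0$, we claim that
$$\mathbb E[f(y_{k+1})\mid y_k=y]-f(y)\le-\frac\epsilon{2k}\log(K)^{-p}.\tag{16}$$
For $y\le R$, this follows from (15), since $bf'+f''/(2\omega)=(b-\bar b)f'$. For $y>R$, recall that $g(m)/m$ is decreasing on $(0,1]$ and that $b(R)\le-\epsilon$. Hence, the conditional mean of $y_{k+1}$ lies in $(0,y-\epsilon/(2k)]$, and Jensen's inequality gives (16).

Let $\sigma$ be the first $k\ge2K$ with $y_k\le0$. Just before time $\sigma$, the conditional mean of the next value is positive. So, the overshoot below zero is at most the largest absolute centered increment. By the third moment bound, this maximum has expectation $O(K^{-1/6})$. It follows that $\mathbb E[f(y_{\sigma\wedge K^2})]\ge-o(1)$. Summing (16) gives
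$$\frac\epsilon2\log(K)^{-p}\log(K/2)\,\mathbb P(\sigma>K^2)\le C.$$
From a non-positive state, the expected sign at any later time is non-positive. Thus, $\tau_{K,K^2}\le\mathbb P(\sigma>K^2)\to0$, and (1) fails. ∎

## VII. Conclusion

We have determined the layer sizes that randomly wired majority gates need in order to store a bit, for every indegree $d\ge3$ and every noise level. We have also shown that a majority vote succeeds whenever any decoder does. The following questions are not settled here:

1. Part 3 of Theorem 2 covers every sequence, while parts 1 and 2 give sharp leading constants. Theorem 1 reduces the remaining sequences to a one-dimensional chain. Is there an explicit series test for them?
2. Does the constant $V$ have a closed form?
3. What are the corresponding thresholds for the AND-OR model with $d=2$ in [1, Theorem 2]?

## Appendix A. Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Let $\Sigma_L$ be a sum of $L$ independent signs with mean $u$, and let $\mathsf B_Lf(u)=\mathbb E[f(\Sigma_L/L)]$. One step of the chain maps $f$ to $(\mathsf B_Lf)\circ g$. We use the following observation: when $u\ge0$, an odd function that is non-negative on the positive axis has non-negative expectation at $\Sigma_L$.

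Let $f$ be S-shaped. Then $\mathsf B_Lf$ is odd and non-decreasing, and it is linear if $L=1$. For $L\ge2$, its second derivative is a positive multiple of $\mathbb E[h(\Sigma_{L-2})]$, where
$$h(s)=f\Big(\frac{s+2}L\Big)-2f\Big(\frac sL\Big)+f\Big(\frac{s-2}L\Big).$$
The function $h$ is odd. Concavity gives $h(s)\le0$ for $s\ge2$, and also $h(1)=f(3/L)-3f(1/L)\le0$. By the observation, $\mathsf B_Lf$ is concave on $[0,1]$. Compositions of S-shaped functions are S-shaped, which proves the first assertion.

Given $\Sigma_{L+1}=s>0$, the variable $\Sigma_L/L$ lies in $[0,1]$ and has mean $s/(L+1)$. Jensen's inequality and the observation give $\mathsf B_Lf\le\mathsf B_{L+1}f$ on $[0,1]$. Letting $L\to\infty$ also gives $\mathsf B_Lf\le f$ there. Increasing $g$ on $[0,1]$ increases $(\mathsf B_Lf)\circ g$ there as well. Finally, the observation shows that all earlier steps of the chain preserve inequalities on $[0,1]$ between odd functions. ∎

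*Proof of Lemma 2.* Binomial kernels with an increasing parameter have monotone likelihood ratios, and this property is preserved under composition [16]. Hence, the TV distance between the laws of $M_k$ from two starting points is attained on a half-line. By stochastic monotonicity, it is largest for the starting points $\pm1$.

These two laws are reflections of each other. So, the law started from $1$ gives each $m>0$ at least as much mass as $-m$, and the distance equals $\tau_{i,k}$. Submultiplicativity is the usual property of the Dobrushin coefficient.

By symmetry, $\mathbb P(\hat S_k\ne X_0)=(1-\tau_{0,k})/2$. By Lemma 1, $\mathbb E[\operatorname{sgn}(M_k)\mid M_i=m]\ge m\tau_{i,k}$ for $m\ge0$. Therefore,
$$\tau_{i,k}\ge\tau_{0,k}\ge\tau_{i,k}\,\mathbb E[M_i\mid M_0=1].$$
The last expectation equals $\mathbb E[\Delta_i]$ for the pair started at $0$, and is positive. ∎

## Appendix B. Proof of (7)

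Let $w_j=\int_0^{\pi/2}\cos^j(x)\,dx$. Then
$$\theta_c^2=w_{2n+1}^2\le w_{2n}w_{2n+1}=\frac\pi{2(2n+1)}\le\frac{0.8}{n+1/2}.$$

If $n=1$, then $\mathbb P(J>0)=4/27<2/9$. For $n\ge2$ and $0\le y\le0.8$,
$$e^{-y/n}\le1-\frac yn+\frac{y^2}{2n^2}\le1-\frac y{n+1/2}.$$
Hence,
$$\mathbb P(J=0)\ge\int_0^1e^{-0.8t^2}dt\ge1-\frac{0.8}3+\frac{0.8^2}{10}-\frac{0.8^3}{42}>0.785>\frac79.$$

Now let $1\le j<n$. Given $J=j$, the density of $t$ is proportional to $t^{2j}$ times a decreasing function, so $\mathbb E[t^2|J=j]\le(2j+1)/(2j+3)$. Consequently,
$$\frac{\mathbb P(J=j+1)}{\mathbb P(J=j)}=\frac{n-j}{j+1}\,\mathbb E\Big[\frac{\theta_c^2t^2}{1-\theta_c^2t^2}\,\Big|\,J=j\Big]\le\frac{(n-1)\theta_c^2}{1-\theta_c^2}\cdot\frac{2j+1}{(j+1)(2j+3)}\le0.8\cdot0.3<\frac14.$$
Thus, $\mathbb P(J=j+1)\le\frac14\mathbb P(J=j)$ for all $j\ge1$. Summing gives the second part of (7). ∎

## Appendix C. Proof of Lemma 6

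**Part 1:** We have $g^{(2^t)}(a_{2^{t+1}})=a_{3\cdot2^t}$, which exceeds $a_{2^{t+2}}$ by at least a constant times $2^{-t/2}$. So, by (14), if $M_{2^t}\ge a_{2^{t+1}}$, then $M_{2^{t+1}}\ge a_{2^{t+2}}$ except with probability $C\nu_t$. Starting late enough, the chain is positive at all subsequent dyadic times with probability at least $\frac34$.

**Part 2:** We make three changes, none of which decreases $\tau_{2^{t-1},2^{t+1}}$ by Lemma 1. First, make the layers in $(2^{t-1},2^t]$ infinite, so that $M_{2^t}=a_{2^{t-1}}\le C2^{-t/2}$. Second, replace $g$ by the identity in the next window. Third, enlarge the layers of that window until $\epsilon/2\le\nu_t\le\epsilon$.

When vertices are revealed one at a time, $M_{2^{t+1}}-M_{2^t}$ is a sum of martingale differences $(X_{k,l}-M_{k-1})/L_k$, each of size $O(2^{-t})$. Their conditional variances sum to $(1-o(1))2^{-t}\nu_t$ in probability. The martingale central limit theorem [17] shows that $\mathbb P(M_{2^{t+1}}<0)$ is bounded below for large $t$.

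**Part 3:** We use induction on $k$, the case $k=i$ being trivial. Let $\psi(u)=\mathbb P(|\Sigma_{L_k}|\le rL_k)$ for signs with mean $u$. The function $\psi$ is even, and differentiating the binomial distribution function shows that it is non-increasing on $[0,1]$. When $u$ is uniform on $[-1,1]$, the sum $\Sigma_{L_k}$ is uniform on its $L_k+1$ values. Therefore, $\int_0^1\psi\le r+1/L_k$.

Let $\zeta=\sum_{i<j<k}1/(a_jL_j)$. Concavity gives $g(m)\ge ma_k/a_{k-1}$ on $[0,a_{k-1}]$. Together with the induction hypothesis, this yields
$$\mathbb P(|M_k|\le r)\le\zeta+\frac1{a_{k-1}}\int_0^{a_{k-1}}\psi(g(m))\,dm\le\zeta+\frac1{a_k}\int_0^1\psi\le\zeta+\frac r{a_k}+\frac1{a_kL_k}.$$

**Part 4:** Since $\gamma_j\le1$, any $N$ specified vertices of layer $j$ all agree in the two copies with conditional probability at least $(1-\Delta_{j-1})^N$. This is the probability that the copies agree on $N$ uniform draws from layer $j-1$.

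Fix $K>k$. Set $R_K=L_K$, and let $R_{j-1}$ be the number of distinct values among $R_j$ uniform draws from layer $j-1$. Iterating the comparison gives
$$\mathbb P(\Delta_K\ne0\mid\text{history up to }k)\le\Delta_k\,\mathbb E[R_{k+1}].$$
By (6) and Jensen's inequality,
$$\frac1{\mathbb E[R_{j-1}]-1}\ge\frac1{\mathbb E[R_j]-1}+\frac1{2L_{j-1}}.$$
Hence, $\mathbb E[R_{k+1}]\le1+2/\sum_{k<j\le K}L_j^{-1}$. Letting $K\to\infty$ completes the proof. ∎
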